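# Obstructing Lévy areas by entropy

Claude

*Autonomous unpublished manuscript*

The Lévy area of a planar fractional Brownian motion diverges when $H\le 1/4$. We show that this barrier is caused by entropy and does not depend on Gaussianity. For any process with stationary increments, with no moment or mixing assumption, the polygonal areas of two independent copies can converge only if the increments over time $\varepsilon$, observed with precision $\varepsilon^{1/4}$, have vanishing entropy per step. We then consider differential equations driven by independent $H$-self-similar processes with stationary increments, finite fourth moment and positive entropy. For $H<1/2$, their Wong–Zakai flows converge if and only if $H>1/4$ or the vector fields commute.

## 1. Introduction

Systems forced by a noise rougher than Brownian motion are described by equations of the form

$$\mathrm dx_t=\sum_{i=1}^d V_i(x_t)\,\mathrm dZ^i_t,\qquad t\in[0,1]. \tag{1.1}$$

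The most natural way to solve (1.1) is to replace $Z$ by its inscribed polygons and pass to the limit. When the $Z^i$ are independent fractional Brownian motions (fBm) with index $H$, three situations are known.

(a) If there is only one noise, or if the vector fields commute, the limit exists for every $H$, by Doss [7] and Sussmann [26]. One-dimensional integrals can also be defined for every $H$, through the Newton–Côtes functionals of Gradinaru *et al.* [11]. Nourdin and Simon [20] corrected these functionals so as to define $\int f(y)\,\mathrm dx$ for two unrelated Hölder paths of arbitrary index. Their construction takes the Lévy areas of the curve $(x,y)$ as data.

(b) If $H>1/4$, the polygons provide these areas, and the rough paths theory of Lyons [16] solves (1.1) in any dimension. This is due to Coutin and Qian [5]. It extends to other Gaussian processes under a condition on the covariance, see Friz and Victoir [9], and to processes in a fixed Wiener chaos, see Yang [30].

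(c) If $H\le1/4$, the polygonal areas diverge [5]. After rescaling, the approximate areas become Brownian (Unterberger [27], Nourdin [19]), and the solutions become diffusions along the Lie brackets (Hairer [13]). Abstract areas still exist [17, 21, 29]. However, Chevyrev and Ferrucci [4] and Han [14] recently showed that a rough path above such an fBm cannot be a local function of the noise.

The negative results in (c) concern Gaussian noise. One may therefore ask whether $1/4$ is a peculiarity of fBm, which another model would avoid, or a true limit on the passage from dimension one to dimension two. Magnen and Unterberger [18], for instance, obtain an area below $1/4$ from a non-Gaussian perturbation that couples the coordinates. If the coordinates remain independent and keep the covariance of fBm, the variance of the area still explodes. But this does not settle the question: for every $H<1/2$ there is such a process whose polygonal areas converge almost surely (Proposition 2.7).

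The purpose of this note is to show that the barrier applies to every noise that keeps producing information at small scales. Take two independent copies of any process with stationary increments. If $N$ consecutive increments, observed with precision $r$, have Shannon entropy of order $N$, then the last refinement of the polygon changes the area by at least a constant times $r^2\sqrt N$, with probability bounded below (Theorem 2.3). The constants are universal, and no moment, mixing or scaling property is assumed. The exponent $1/4$ is read off from $r^2\sqrt N=1$.

In the second part we return to (1.1). For independent self-similar noises with a fourth moment and positive entropy, we prove that the approximating flows converge in situations (a) and (b), and in no other (Theorem 3.2). The critical index $H=1/4$ is included. We also show that the Gaussian limit of the rescaled area needs no rate of mixing (Proposition 3.5).

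Several ideas are borrowed. Theorem 2.3 can be seen as a version in probability of Welch's mean square bound on cross-correlations [28]. The convergence half of Theorem 3.2 follows the covariance approach of [5, 9], and the main novelty is in the other half. There we use Euler expansions as in Davie [6], sewn along dyadic intervals as in Feyel and de La Pradelle [8], and an average over dilations in the spirit of Kaufman [15]. Martingale methods without mixing rates were used for Fourier sums by Peligrad and Wu [22].

## 2. Lévy areas obstructed by entropy

All processes are indexed by $\mathbb R$, have continuous paths and vanish at $0$. A process $X$ has *stationary increments* if $X_{\tau+\cdot}-X_\tau$ has the law of $X$ for every $\tau$. It is *$H$-sssi* if, in addition, $X_{a\,\cdot}$ has the law of $a^HX$ for every $a>0$. We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$ and $\operatorname{Ent}$ for Shannon entropy, with natural logarithms.

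Let $X^{(n)}$ be the piecewise linear interpolation of $X$ on $2^{-n}\mathbb Z$, and let $\Delta^nX$ be the sequence $(X_{k2^{-n}}-X_{(k-1)2^{-n}})_{k\in\mathbb Z}$. For two real processes $X,Y$, set

$$A^n_t=\int_0^tX^{(n)}_s\,\mathrm dY^{(n)}_s. \tag{2.1}$$

At grid points this is the trapezoidal sum for $\int X\,\mathrm dY$, and every Newton–Côtes rule gives the same sum. It differs by $\frac12X^{(n)}_tY^{(n)}_t$ from the area between the polygon and its chord. With $\xi=\Delta^nX$ and $\eta=\Delta^nY$, we have

$$A^n_t-A^{n-1}_t=\frac12\sum_{1\le k\le 2^nt,\ k\text{ odd}}(\xi_k\eta_{k+1}-\xi_{k+1}\eta_k),\qquad t\in2^{1-n}\mathbb N. \tag{2.2}$$

The terms are the oriented areas of the triangles that enter the definition of a Lévy area in [20].

***Definition 2.1.*** *For a stationary real sequence $\xi$, a level $a\in\mathbb R$ and a bounded interval $J$ of length $|J|>0$, set*

$$h_N(\xi,a)=\frac1N\operatorname{Ent}\big(\{1\le k\le N:\xi_k>a\}\big),\qquad h_N(\xi,J)=\frac1{|J|}\int_Jh_N(\xi,a)\,\mathrm da.$$

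*A process $X$ with stationary increments has* positive entropy *if $h_\infty(a)=\inf_Nh_N(\Delta^0X,a)$ is positive for some $a$.*

***Remarks 2.2.*** (a) If $b_k=\mathbf 1\{X_k-X_{k-1}>a\}$, then $h_\infty(a)$ is the entropy rate $\operatorname{Ent}(b_0\mid b_k,\ k<0)$. These variables generate the $\sigma$-field of $\Delta^0X$ as $a$ varies, so the definition says that $\Delta^0X$ has positive Kolmogorov–Sinai entropy. It holds whenever $X_1$ is not almost surely a function of $(X_k)_{k\le0}$.

(b) Examples include fBm and the composition of two independent fBms. By [24], they also include every process whose increments are a nonconstant shift-equivariant function of an i.i.d. sequence, such as the self-similar multiple Wiener integrals of Bai and Taqqu [1].

(c) Suppose that, with probability at least $c$, the conditional law of $\xi_1$ given the past puts mass at least $c$ on each side of $J$. Then $h_N(\xi,J)$ is bounded below in terms of $c$ alone. No scaling is needed for this criterion.

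Here is our first main result.

**Theorem 2.3.** *There is a universal constant $\kappa>0$ with the following property. Let $X$ have stationary increments and let $Y$ be an independent copy of $X$. If $h_{2^n}(\Delta^nX,J)\ge h>0$ and $2^n\ge\kappa^{-1}h^{-2}$, then*

$$\mathbb P\Big(\sup_{0\le t\le1}|A^n_t-A^{n-1}_t|\ge\kappa h^8\,|J|^2\,2^{n/2}\Big)\ge\kappa h^8. \tag{2.3}$$

*In particular, if $A^n$ converges uniformly on $[0,1]$ in probability, then $h_{2^n}(\Delta^nX,J_n)\to0$ for all intervals $J_n$ such that $\inf_n2^{n/4}|J_n|>0$.*

The idea is that $Y$ can be shifted without changing the law of $(X,Y)$. One small area therefore imposes many linear constraints on the increments of $X$, and a few independent copies of $Y$ constrain almost every direction. Two lemmas make this precise.

We use twice the inequality $u(1+\log(1/u))\le2\sqrt u$, valid for $0<u\le1$. First, it gives $\sum_{j\le D}\binom Nj\le(eN/D)^D\le e^{2\sqrt{DN}}$ for $1\le D\le N$. Second, by subadditivity and concavity, a random subset $B$ of a set with $M$ elements satisfies

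$$\operatorname{Ent}(B)\le2\sqrt{M\,\mathbb E|B|}. \tag{2.4}$$

**Lemma 2.4.** *Let $x$ be a random vector in $\mathbb R^N$, $W$ a random element independent of $x$, and $B$ a random variable with finitely many values. Let $Q$ be a nonnegative quadratic form on $\mathbb R^N$ depending measurably on $(W,B)$, and let $D$ be the number of its eigenvalues smaller than $1$. If $Q(x)\le\varepsilon^2N$ almost surely, then for every interval $J$ of length $1$,*

$$\int_J\operatorname{Ent}(\{k:x_k>a\})\,\mathrm da\le\operatorname{Ent}(B)+2\sqrt{N\,\mathbb ED}+2\sqrt\varepsilon\,N.$$

**Proof.** Let $G$ be the span of the eigenvectors with eigenvalue smaller than $1$, and let $x'$ be the orthogonal projection of $x$ on $G$. Then $|x-x'|^2\le Q(x)\le\varepsilon^2N$. Setting $\Lambda_a=\{k:x_k>a\}$ and $\Lambda'_a=\{k:x'_k>a\}$, we get

$$\int_{\mathbb R}|\Lambda_a\triangle\Lambda'_a|\,\mathrm da=\sum_k|x_k-x'_k|\le\varepsilon N.$$

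By (2.4) and Jensen's inequality, $\int_J\operatorname{Ent}(\Lambda_a\triangle\Lambda'_a)\,\mathrm da\le2\sqrt\varepsilon N$.

For fixed $a$ and $G$, the sets $\{k:v_k>a\}$, $v\in G$, cannot induce all the subsets of a set $T$ with $D+1$ elements. Indeed, there is a nonzero vector $c$ supported by $T$ and orthogonal to $G$, so that $\sum_kc_k(v_k-a)$ is constant on $G$. If both $\{c>0\}$ and $\{c<0\}$ were induced on $T$, this constant would be both nonnegative and nonpositive, with one of the inequalities strict.

By the Sauer–Shelah lemma [25], there are thus at most $\sum_{j\le D}\binom Nj$ such sets. Hence $\operatorname{Ent}(\Lambda'_a\mid W,B)\le2\sqrt{N\,\mathbb ED}$. It remains to integrate over $J$ the inequality

$$\operatorname{Ent}(\Lambda_a)=\operatorname{Ent}(\Lambda_a\mid W)\le\operatorname{Ent}(B)+\operatorname{Ent}(\Lambda'_a\mid W,B)+\operatorname{Ent}(\Lambda_a\triangle\Lambda'_a).\qquad\square$$

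**Lemma 2.5.** *Let $\xi$ be a stationary real sequence, $\eta$ an independent copy, and $\Sigma_m=\sum_{k=1}^m(\xi_k\eta_{k+1}-\xi_{k+1}\eta_k)$. Let $\gamma\in(0,1)$ and $N\ge1/\gamma$. If*

$$\mathbb P\big(|\Sigma_m|>\gamma^4\sqrt N\big)\le\gamma^4\qquad\text{for all }m<N,$$

*then $h_N(\xi,J)\le24\sqrt\gamma$ for every interval $J$ of length $1$.*

**Proof.** We extend vectors of $\mathbb R^N$ by zero outside $\{1,\dots,N\}$, and set $\hat v(\theta)=\sum_kv_ke^{-\mathrm ik\theta}$ for $\theta$ in $\Theta=\{\pi j/N:0\le j<2N\}$. Define $Lv\in\mathbb R^N$ by $(Lv)_k=v_{k+1}-v_{k-1}$ for $1\le k\le N$. For integers $|\tau|<N$, put

$$T_\tau(v,w)=\sum_{1\le k<N,\ 1\le k+\tau<N}(v_kw_{k+\tau+1}-v_{k+1}w_{k+\tau}).$$

If $v_1=v_N=0$, then $T_\tau(v,w)=\sum_kv_k(Lw)_{k+\tau}$. In that case Parseval's identity and a direct computation give

$$\sum_\tau T_\tau(v,w)^2=\frac1{2N}\sum_{\theta\in\Theta}|\hat v(\theta)|^2\,|\widehat{Lw}(\theta)|^2,\qquad\widehat{Lv}(\theta)=2\mathrm i\sin\theta\;\hat v(\theta). \tag{2.5}$$

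Let $x=(\xi_1,\dots,\xi_N)$, and let $W=(y^1,\dots,y^p)$ consist of $p=\lceil1/\gamma\rceil\le2/\gamma$ further independent copies of $x$. Call $\theta$ *active* for $w$ if $|\widehat{Lw}(\theta)|>\gamma^2\sqrt N$. Let $\Theta_0$ be the set of frequencies that are active for none of the $y^i$. Define $B=(B_0,\dots,B_p)$ by

$$B_0=\{\theta\in\Theta_0:\theta\text{ is active for }x\},\qquad B_i=\{\tau:|T_\tau(x,y^i)|>\gamma^4\sqrt N\}.$$

Since $x,y^1,\dots,y^p$ are exchangeable, $\mathbb P(\theta\in B_0)\le1/(p+1)$, so $\mathbb E|B_0|\le2\gamma N$. By independence and stationarity, $T_\tau(x,y^i)$ has the law of $\Sigma_{N-1-|\tau|}$, so $\mathbb E|B_i|\le2\gamma^4N$ for $i\ge1$. Thus (2.4) gives

$$\operatorname{Ent}(B)\le4\sqrt\gamma N+4p\gamma^2N\le12\sqrt\gamma N.$$

Consider the quadratic form

$$Q(v)=\frac1{\gamma^4N}\sum_{i=1}^p\sum_{\tau\notin B_i}T_\tau(v,y^i)^2+\frac1{2\gamma^2N}\sum_{\theta\in\Theta_0\setminus B_0}|\widehat{Lv}(\theta)|^2.$$

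It is a function of $(W,B)$. By the definition of $B$, we have $Q(x)\le2p\gamma^4N+\gamma^2N\le5\gamma^2N$.

Let $F$ be the subspace of the vectors $v$ such that:

- $v_1=v_N=0$;
- $T_\tau(v,y^i)=0$ for all $i\ge1$ and $\tau\in B_i$;
- $\hat v(\theta)=0$ for all $\theta\in\Theta$ such that $\theta\in B_0$ or $|\sin\theta|<\gamma$.

Let $v\in F$. By (2.5), the first term of $Q(v)$ is at least $\frac1{2N}\sum_{\theta\notin\Theta_0}|\hat v(\theta)|^2$, and the second is at least $\frac1{2N}\sum_{\theta\in\Theta_0}|\hat v(\theta)|^2$. Hence $Q(v)\ge|v|^2$ on $F$, and $Q$ has at most $\operatorname{codim}F$ eigenvalues smaller than $1$. At most $4\gamma N$ frequencies satisfy $|\sin\theta|<\gamma$, so

$$\mathbb E\operatorname{codim}F\le2+2p\gamma^4N+2(2\gamma N+4\gamma N)\le18\gamma N.$$

Lemma 2.4 now gives $h_N(\xi,J)\le(12+2\sqrt{18}+2\cdot5^{1/4})\sqrt\gamma\le24\sqrt\gamma$. □

**Proof of Theorem 2.3.** Dividing $X$, $Y$ and $J$ by $|J|$, we may assume that $|J|=1$. Take $\kappa=25^{-8}/4$, $N=2^n$ and $\gamma=(h/25)^2$. Then $N\ge1/\gamma$ and $h>24\sqrt\gamma$. By Lemma 2.5 applied to $\xi=\Delta^nX$, there is $m<N$ with $\mathbb P(|\Sigma_m|>\gamma^4\sqrt N)>\gamma^4$.

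Split $\Sigma_m$ according to the parity of $k$. By (2.2) and stationarity, each part has the law of $2(A^n_t-A^{n-1}_t)$ for some $t\in[0,1]$. One of the two parts exceeds $\gamma^4\sqrt N/2$ in absolute value with probability at least $\gamma^4/2$. This proves (2.3), and the last assertion follows. □

**Corollary 2.6.** *Let $X$ be $H$-sssi with positive entropy, and let $Y$ be an independent copy. There is $c>0$ such that, for all large $n$,*

$$\mathbb P\Big(\sup_{0\le t\le1}|A^n_t-A^{n-1}_t|\ge c\,2^{n(1/2-2H)}\Big)\ge c.$$

*In particular, $A^n$ does not converge uniformly in probability if $H\le1/4$.*

**Proof.** For $a<a'$, (2.4) gives $|h_\infty(a)-h_\infty(a')|\le2\,\mathbb P(a<X_1\le a')^{1/2}$. So $h_\infty$ is right-continuous, and $h_\infty\ge h>0$ on some interval $J$. By scaling, $h_{2^n}(\Delta^nX,2^{-nH}J)=h_{2^n}(\Delta^0X,J)\ge h$, and Theorem 2.3 applies. □

The entropy assumption cannot be replaced by information on moments, covariance or Hölder regularity. To see this, we randomize the Weierstrass–Mandelbrot function [2]. Let $U$ be uniform on $[0,1]$ and let the $\varphi_k$ be uniform on $[0,2\pi]$, all independent. Set $\omega_k=2^{k+U}$ and

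$$X_t=\sum_{k\in\mathbb Z}\omega_k^{-H}\big(\cos(\omega_kt+\varphi_k)-\cos\varphi_k\big). \tag{2.6}$$

This process is $H$-sssi and satisfies $|X_t-X_s|\le C|t-s|^H$. In particular, its covariance is a multiple of that of fBm.

**Proposition 2.7.** *Let $0<H<1/2$ and let $X,Y$ be independent copies of (2.6). Then $A^n$ converges uniformly on $[0,1]$, almost surely.*

**Proof.** Write $\varepsilon=2^{-n}$ and $\mu_k=2^{k-n}$, and denote by $\omega'_l$ the frequencies of $Y$. The sequence $\Delta^nX$ is a sum of sinusoids with frequencies $\varepsilon\omega_k$ and amplitudes at most $C\varepsilon^H\mu_k^{-H}(1\wedge\mu_k)$. Summing geometric series, we see that the contribution of the pair $(k,l)$ to (2.2) is bounded, uniformly in $t$, by the product of the two amplitudes times $C\sum_\pm|\sin\varepsilon(\omega_k\pm\omega'_l)|^{-1}$.

By symmetry we may take $k\le l$. The variable $\varepsilon\omega'_l$ has a density bounded by $C/\mu_l$ on an interval of length $\mu_l$, so that

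$$\mathbb E|\sin\varepsilon(\omega_k\pm\omega'_l)|^{-1/2}\le C(1\wedge\mu_l)^{-1/2}.$$

Between grid points, $A^n$ and $A^{n-1}$ vary by $O(\varepsilon^H)$. Since the square root is subadditive,

$$\mathbb E\sup_{0\le t\le1}|A^n_t-A^{n-1}_t|^{1/2}\le C\varepsilon^{H/2}+C\varepsilon^H\sum_{k\le l}\big(\mu_k^{-H}(1\wedge\mu_k)\,\mu_l^{-H}\big)^{1/2}\le C\varepsilon^{H/2}.$$

The right-hand side is summable in $n$. □

## 3. Differential equations in the self-similar case

For fBm, the behaviour of (1.1) at and below $1/4$ is analysed in [13] by Gaussian moment computations. In this section we assume only four moments, and the noises need not have the same law.

Fix $H\in(0,1/2)$ and independent $H$-sssi processes $Z^1,\dots,Z^d$ with $\|Z^i_1\|_2=1$ and $\|Z^i_1\|_4<\infty$. Such processes are centred and have the covariance of fBm. Let $V_1,\dots,V_d$ be smooth vector fields on $\mathbb R^\nu$, bounded together with all their derivatives. Denote by $\Phi^n_t$ the flow of (1.1) with $Z$ replaced by $Z^{(n)}$. Constants $c,C$ may depend on the laws of the noises and on the $V_i$.

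***Definition 3.1.*** *We say that* the Wong–Zakai flows converge *if $(\Phi^n_t(x),\nabla\Phi^n_t(x))$ converges in probability, uniformly on compact subsets of $[0,1]\times\mathbb R^\nu$.*

**Theorem 3.2.** *Assume that all the $Z^i$, except possibly one, have positive entropy. The Wong–Zakai flows converge if and only if*

$$H>1/4\qquad\text{or}\qquad[V_i,V_j]=0\ \text{ for all }i,j.$$

*Moreover, if $H<1/4$ and some bracket $[V_i,V_j]$ does not vanish at $x_0$, then the paths $t\mapsto\Phi^n_t(x_0)$ are not bounded in probability in any Hölder norm.*

The proof needs an upper bound on iterated integrals and a matching lower bound on areas. For a step function $f$ with compact support, set $|f|_{\mathcal H}=\|\int f\,\mathrm dZ^i\|_2$. As for fBm,

$$|f|_{\mathcal H}^2=c_H\iint_{\mathbb R^2}\frac{(f(s)-f(t))^2}{|s-t|^{2-2H}}\,\mathrm ds\,\mathrm dt=c'_H\int_{\mathbb R}|\omega|^{1-2H}|\hat f(\omega)|^2\,\mathrm d\omega. \tag{3.1}$$

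If the $f_k$ are supported by non-overlapping intervals, then for almost every $(s,t)$ at most two of the differences $f_k(s)-f_k(t)$ are nonzero. Therefore

$$\Big|\sum_kf_k\Big|_{\mathcal H}^2\le2\sum_k|f_k|_{\mathcal H}^2. \tag{3.2}$$

For a word $w$ in the letters $1,\dots,d$, let $S^w_n(I)$ be the corresponding iterated integral of $Z^{(n)}$ over an interval $I$, and let $S^w_n=S^w_n([0,1])$. Let $\mathcal D_m$ be the set of dyadic subintervals of $[0,1]$ of length $2^{-m}$. We write $I',I''$ for the left and right halves of $I$. If $I\in\mathcal D_m$ and $m\le n$, the family $(S^w_n(I))_w$ has the law of $(2^{-mH|w|}S^w_{n-m})_w$. Finally, set

$$v_n^2=\sum_{j=0}^n2^{j(1-4H)},\qquad\text{so that}\qquad2^{-4mH}v_{n-m}^2\le2^{-m}v_n^2. \tag{3.3}$$

**Lemma 3.3.** *We have*

$$\|S^w_n\|_{4/|w|}\le Cv_n\ \text{ if }|w|=2,3,\qquad\|S^w_n\|_1\le Cv_n^2\ \text{ if }|w|=4.$$

*If $H>1/4$ and $|w|\le3$, then $S^w_n$ converges in probability.*

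**Proof.** If $w$ consists of one repeated letter $i$, then $S^w_n=(Z^i_1)^{|w|}/|w|!$ and the claims are clear. Any other word of length at most $4$ either contains a letter exactly once or is an anagram of some $iijj$.

*Step 1: random step functions.* Let $q\ge2$. Let $f$ be a random function that is constant on each interval of $\mathcal D_n$ and zero outside $[0,1]$. Suppose that $\|f(s)\|_q\le C$ and $\|f(s)-f(t)\|_q\le C(|s-t|+2^{-n})^H$ on $[0,1]$. Then (3.1) and Minkowski's inequality give

$$\big\|\,|f|_{\mathcal H}\big\|_q^2\le C\Big(1+\int_{2^{-n}}^1u^{4H-2}\,\mathrm du+2^{n(1-4H)}\Big)\le Cv_n^2. \tag{3.4}$$

The three terms come, respectively, from pairs with one point outside $[0,1]$, pairs at distance at least $2^{-n}$, and pairs in adjacent intervals of $\mathcal D_n$.

*Step 2: a letter $j$ occurs exactly once.* Write $\langle F\rangle=\mathbb E(F^2\mid Z^i,\ i\ne j)^{1/2}$. We claim that, with $r=4/(|w|-1)$,

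$$\|\langle S^w_n\rangle\|_r\le Cv_n\ \text{ if }|w|=2,3,\qquad\|\langle S^w_n\rangle\|_r\le Cv_n^2\ \text{ if }|w|=4. \tag{3.5}$$

This implies the required bounds, because $\|F\|_q\le\|\langle F\rangle\|_q$ for $q\le2$.

For $|w|=2$, we have $S^w_n=\int f\,\mathrm dZ^j$, where $f$ is obtained by averaging $Z^{i,(n)}$ or $Z^i_1-Z^{i,(n)}$ over the intervals of $\mathcal D_n$. So (3.5) follows from (3.4) with $q=4$.

Now let $|w|=3$, and then $|w|=4$. Chen's relation gives

$$S^w_n=\sum_{m=0}^n\sum_{I\in\mathcal D_m}R_I. \tag{3.6}$$

Here $R_I=S^w_n(I)$ if $m=n$. If $m<n$, then $R_I=\sum S^{w'}_n(I')S^{w''}_n(I'')$, the sum being over the splittings $w=w'w''$ into two nonempty words.

Each $R_I$ equals $\int g\,\mathrm dZ^j$ for a step function $g$ that is supported by $I$ and depends only on the other noises. Since $r\le2$, (3.2) yields

$$\Big\|\Big\langle\sum_{I\in\mathcal D_m}R_I\Big\rangle\Big\|_r\le\sqrt2\,\Big(\sum_{I\in\mathcal D_m}\|\langle R_I\rangle\|_r^r\Big)^{1/r}.$$

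We apply Hölder's inequality to each product in $R_I$. A factor of length $k$ that contains $j$ has its conditional norm controlled in $L^{4/(k-1)}$, and this norm is constant if $k=1$. A factor of length $k$ without $j$ is controlled in $L^{4/k}$. By scaling and (3.3), generation $m$ contributes at most

$$C2^{m/2}2^{-3mH}v_{n-m}\le C2^{-mH}v_n\quad\text{if }|w|=3,$$

$$C2^{3m/4}2^{-4mH}v_{n-m}^2\le C2^{-m/4}v_n^2\quad\text{if }|w|=4.$$

Summing over $m$ proves (3.5).

*Step 3: anagrams of $iijj$.* Write $X=Z^i$ and $Y=Z^j$. We first show that, for every deterministic step function $f$ supported by $[0,1]$,

$$\Big\|\int f\,\mathrm d(Y^2)\Big\|_1\le C|f|_{\mathcal H}. \tag{3.7}$$

The integral equals $-\int Y^2\,\mathrm df$, where $\mathrm df$ is a signed measure of total mass zero. For $a\in[1,2]$ and $b\in[0,1]$, we may replace $Y$ by $a^{-H}(Y_{a\,\cdot\,+b}-Y_b)$ without changing its law. Expand the square. The constant term disappears, and the cross term has $L^1$ norm at most $C|f|_{\mathcal H}$.

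What remains is $a^{-2H}F(a,b)$, where $F(a,b)=\int g(at+b)\,\mathrm df(t)$, $g=\chi Y^2$, and $\chi$ is a smooth cutoff equal to $1$ on $[0,3]$. By Plancherel's theorem,

$$\int_1^2\!\!\int_{\mathbb R}F(a,b)^2\,\mathrm db\,\mathrm da=\frac1\pi\int_0^\infty u^2|\hat f(u)|^2\int_{u/2}^u|\hat g(\omega)|^2\,\frac{\mathrm d\omega}\omega\,\mathrm du.$$

Moreover, for every $u>0$,

$$\mathbb E\int_{u/2}^u|\hat g(\omega)|^2\,\mathrm d\omega\le C\,\mathbb E\int_{\mathbb R}\big(g(t+1/u)-g(t)\big)^2\,\mathrm dt\le Cu^{-2H}.$$

By (3.1), $\|F(a,b)\|_2\le C|f|_{\mathcal H}$ for some $(a,b)\in[1,2]\times[0,1]$. This proves (3.7).

On each interval of $\mathcal D_n$, let $f$ be the average of $(X^{(n)})^2$ and let $\tilde f$ be the squared increment of $Y$. A computation on one such interval gives

$$\int_0^1(X^{(n)})^2\,\mathrm d\big((Y^{(n)})^2\big)=\int f\,\mathrm d(Y^2)+\frac16\int\tilde f\,\mathrm d(X^2).$$

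By independence, (3.7) and (3.4) with $q=2$, this has $L^1$ norm at most $Cv_n$. It equals $4(S^{iijj}_n+S^{ijij}_n+S^{jiij}_n)$.

By Ree's theorem [23, Theorem 3.1], the shuffles of nonempty words span the orthogonal complement of the Lie polynomials. Among the anagrams of $iijj$, they therefore span the hyperplane orthogonal to

$$[i,[[i,j],j]]=iijj-2\,ijij+2\,jiji-jjii.$$

The element $iijj+ijij+jiij$ is not in this hyperplane. So, for each anagram $w$, $S^w_n$ is a fixed linear combination of the integral just estimated and of products of two shorter iterated integrals. These products have $L^1$ norm at most $Cv_n^2$.

*Step 4: convergence.* Let $H>1/4$, so that $v_n$ is bounded. By (2.2) and (3.2), $\|S^{ij}_n-S^{ij}_{n-1}\|_2\le C2^{n(1/2-2H)}$ for $i\ne j$, which is summable. For $|w|=3$, each fixed generation in (3.6) then converges in probability. The tails are uniformly small by Step 2. □

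The next lemma is the only place in the proof where entropy enters. With a fourth moment it is enough that one of the two noises has positive entropy, and we can add up the contributions of all scales, as the critical case requires.

**Lemma 3.4.** *Let $H\le1/4$ and $i\ne j$. If $Z^i$ or $Z^j$ has positive entropy, then $\|S^{ij}_n\|_{4/3}\ge cv_n$ for all large $n$.*

**Proof.** Since $S^{ij}_n+S^{ji}_n=Z^i_1Z^j_1$ and $v_n\to\infty$, we may assume that $X=Z^i$ has positive entropy. Set $Y=Z^j$, so that $S^{ij}_n=A^n_1$.

Let $\xi=\Delta^0X$, choose $a$ with $h_\infty(a)>0$, and let $\mathcal F_m$ be generated by the events $\{\xi_k>a\}$, $k\le m$. The events $\{\xi_0>a\}$ and $\{\mathbb E(\xi_0\mid\mathcal F_\infty)>a\}$ coincide almost surely. As $h_\infty(a)>0$, the variable $\mathbb E(\xi_0\mid\mathcal F_\infty)$ is not $\mathcal F_{-1}$-measurable. Hence, for some $k\ge0$, the stationary martingale differences

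$$\zeta_m=\mathbb E(\xi_{m-k}\mid\mathcal F_m)-\mathbb E(\xi_{m-k}\mid\mathcal F_{m-1})$$

are nonzero. The function $\phi(t)=\mathbb E(\zeta_0X_t)$ is then not identically zero, because $\mathbb E(\zeta_0\xi_{-k})=\mathbb E\zeta_0^2$. Since $|\phi(t)|\le C|t|^H$, it is not a polynomial. So the support of the distribution $\hat\phi$ contains a point $\omega_0\ne0$.

Choose a real Schwartz function $\psi$ with $\hat\psi\in C_c^\infty(\mathbb R\setminus\{0\})$ and $\hat\psi(\omega_0)\ne0$, and put

$$U_t=\frac{\mathrm d}{\mathrm dt}\int\psi(\tau)Y_{t+\tau}\,\mathrm d\tau.$$

This process is stationary, lies in $L^4$, and has spectral density $c|\omega|^{1-2H}|\hat\psi(\omega)|^2$. Its covariance $K$ is an even Schwartz function with zero integral. Since $\phi*K\not\equiv0$, we can fix $s$ such that $\beta=\int\phi(t)K(t-s)\,\mathrm dt\ne0$.

Given $Y$, the sums $G_M=\sum_{m=1}^M\zeta_mU_{m+s}$ form a martingale. Burkholder's inequality gives $\|G_M\|_4\le C\sqrt M$. On the other hand,

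$$\mathbb E\Big(G_M\int_0^MX_tU_t\,\mathrm dt\Big)=\sum_{m=1}^M\int_0^M\big(\phi(t-m)-\phi(-m)\big)K(t-m-s)\,\mathrm dt=\beta M+O(M^H).$$

Indeed, each integral would equal $\beta$ if taken over $\mathbb R$, and $K$ decays rapidly. By Hölder's inequality, for large $M$,

$$\Big\|\int_0^MX_tU_t\,\mathrm dt\Big\|_{4/3}\ge c\sqrt M. \tag{3.8}$$

We now separate the scales. The maps $\vartheta_\tau(X,Y)=(X,Y_{\tau+\cdot}-Y_\tau)$ form a flow that preserves the law of $(X,Y)$. For a functional $F$ of $(X,Y)$, set $\Pi_lF=\int2^l\psi(2^l\tau)\,F\circ\vartheta_\tau\,\mathrm d\tau$. Then

$$\Big(\sum_l\|\Pi_lF\|_{4/3}^2\Big)^{1/2}\le\Big\|\Big(\sum_l|\Pi_lF|^2\Big)^{1/2}\Big\|_{4/3}\le C\|F\|_{4/3}. \tag{3.9}$$

The first inequality is Minkowski's. The second is the Littlewood–Paley inequality on the line [12, Theorem 6.1.2], transferred to the flow as in Calderón [3]: apply it to $\tau\mapsto\mathbf 1_{|\tau|\le R}\,F\circ\vartheta_\tau$, for finitely many $l$, and let $R\to\infty$.

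Let $f_n$ be the step function obtained by averaging $X^{(n)}$ over the dyadic intervals of length $2^{-n}$, so that $A^n_1=\int_0^1f_n\,\mathrm dY$. For $0\le l\le n$ and $M=2^l$, scaling shows that $\Pi_lA^n_1$ has the law of $M^{-2H}\int_0^Mf_{n-l}(t)U_t\,\mathrm dt$. As $U$ has a bounded spectral density and is independent of $X$,

$$\Big\|\int_0^M(f_{n-l}(t)-X_t)U_t\,\mathrm dt\Big\|_2\le C2^{-(n-l)H}\sqrt M.$$

With (3.8), this gives $\|\Pi_lA^n_1\|_{4/3}\ge c2^{l(1/2-2H)}$ whenever $l_0\le l\le n-l_0$, for some fixed $l_0$. Since $H\le1/4$, the lemma follows from (3.9). □

We shall use three standard facts on rough paths.

- **(R1)** For fixed $k$, the least length of a path with prescribed iterated integrals $S^w$, $|w|\le k$, is comparable to $\max_w|S^w|^{1/|w|}$ [9, Section 7.5]. This length defines the Carnot–Carathéodory distance.
- **(R2)** Let $z$ be a continuous path in a metric space and $1/4<\alpha<1$. Its $(\alpha-1/4)$-Hölder norm and its $1/\alpha$-variation norm on $[0,1]$ are at most $C\big(\iint\operatorname{dist}(z_s,z_t)^4|t-s|^{-1-4\alpha}\,\mathrm ds\,\mathrm dt\big)^{1/4}$ [9, Corollaries A.2 and A.3].
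- **(R3)** If the step-3 lifts of piecewise linear paths converge in $p$-variation, with $3\le p<4$, then the associated flows and their space derivatives converge locally uniformly [16], [9, Section 11.2].

**Proof of Theorem 3.2.** *Step 1: sufficiency.* If the fields commute, then $\Phi^n_t=\exp(\sum_iZ^{i,(n)}_tV_i)$, and convergence is clear.

If $H>1/4$, let $\mathbf Z^n$ be the step-3 lift of $Z^{(n)}$. Lemma 3.3 and (R1) give $\|\operatorname{dist}(\mathbf Z^n_s,\mathbf Z^n_t)\|_4\le C|t-s|^H$ when $[s,t]\in\mathcal D_m$ and $m\le n$. The bound extends to $m>n$ because the path is then linear on $[s,t]$, and to all intervals by the triangle inequality.

Take $1/4<\alpha<H\wedge\frac13$. By (R2), the lifts are bounded in probability in a Hölder norm and in $1/\alpha$-variation. They converge in probability at dyadic times, by Lemma 3.3 and Chen's relation. By interpolation, they converge in probability in $p$-variation for $1/\alpha<p<4$, and (R3) applies.

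*Step 2: a short time window.* From now on, $H\le1/4$ and some bracket does not vanish at $x_0$. Set

$$\Gamma_N=\sum_{i<j}S^{ij}_N\,[V_i,V_j](x_0).$$

Conditioning on $(Z^i,Z^j)$ leaves only the term with indices $(i,j)$. So Lemmas 3.3 and 3.4 give $cv_N\le\|\Gamma_N\|_{4/3}\le\|\Gamma_N\|_2\le Cv_N$ for large $N$. By the Paley–Zygmund argument, there is $c_0\in(0,1)$ such that $\mathbb P(|\Gamma_N|\ge c_0v_N)\ge c_0$ for large $N$.

Let $\lambda\in(0,1)$. No constant below depends on $\lambda$. Let $l=l(N,\lambda)$ be the least integer such that $\delta=2^{-lH}$ satisfies $\delta^2v_N\le\lambda$. Then $\delta^2v_N\ge\lambda/2$, and $l\to\infty$ as $N\to\infty$. Let $\Psi$ be the flow driven by $\delta Z^{(N)}$. By scaling,

$$(\Psi_t)_{0\le t\le1}\quad\text{has the law of}\quad\big(\Phi^{N+l}_{2^{-l}t}\big)_{0\le t\le1}. \tag{3.10}$$

For $I=[s,t]$ in $\mathcal D=\mathcal D_0\cup\dots\cup\mathcal D_N$, put $\Psi_I=\Psi_t\circ\Psi_s^{-1}$ and

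$$\mathcal E_I(x)=x+\sum_{1\le|w|\le4}\delta^{|w|}S^w_N(I)\,V_w(x),\qquad\rho(I)=\delta\max_{1\le|w|\le4}|S^w_N(I)|^{1/|w|}.$$

Here $V_w$ is the differential operator $V_{w_1}\cdots V_{w_k}$ applied to the identity map. Lemma 3.3 and the identity $S^{ij}_N+S^{ji}_N=Z^i_1Z^j_1$ give

$$\|\mathcal E_{[0,1]}(x_0)-x_0-\delta^2\Gamma_N\|_1\le C(\delta+\delta^3v_N+\delta^4v_N^2)\le C(\delta+\lambda^2).$$

By Markov's inequality, for large $N$,

$$\mathbb P\big(|\mathcal E_{[0,1]}(x_0)-x_0|\ge c_0\lambda/4\big)\ge c_0-C(\lambda+\delta/\lambda). \tag{3.11}$$

It remains to compare the Euler map $\mathcal E_{[0,1]}$ with the true flow. Suppose that all the $\rho(I)$ are at most $1$. Then $\mathcal E_I$ is $(1+C\rho(I))$-Lipschitz, and

$$\begin{aligned}\sup|\Psi_I-\mathcal E_I|&\le C\rho(I)^5&&\text{if }I\in\mathcal D_N,\\ \sup|\mathcal E_{I''}\circ\mathcal E_{I'}-\mathcal E_I|&\le C\big(\rho(I')^5+\rho(I'')^5\big)&&\text{if }I\in\mathcal D\setminus\mathcal D_N.\end{aligned} \tag{3.12}$$

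The first bound is Taylor's formula. For the second, use (R1) to choose two paths, of lengths at most $C\rho(I')$ and $C\rho(I'')$, with the given iterated integrals up to order $4$. Then apply Taylor's formula to each of them and to their concatenation.

*Step 3: averaging over the mesh.* We do not control $\mathbb E\rho(I)^5$, and bounding $\rho^5$ by $\rho^4$ would cost a factor $N$. We avoid this loss by averaging over $N$.

Let $z_k=v_k^{-2}\max_{1\le|w|\le4}|S^w_k|^{4/|w|}$, so that $\mathbb Ez_k\le C$ by Lemma 3.3. For $I\in\mathcal D_m$, scaling and (3.3) show that

$$\rho(I)^4\quad\text{is stochastically dominated by}\quad\lambda^22^{-m}z_{N-m}. \tag{3.13}$$

Fix $\lambda$ and set $\sigma_N=\mathbb E\sum_{I\in\mathcal D}(1\wedge\rho(I)^5)$. For every $u\ge0$, we have $\sum_{m\ge0}2^m\big(1\wedge(2^{-m}u)^{5/4}\big)\le Cu$. Grouping the terms according to $k=N-m$, we obtain

$$\sum_{N=0}^{N_0}\sigma_N\le\sum_{k=0}^{N_0}\mathbb E\sum_{m\ge0}2^m\big(1\wedge(2^{-m}\lambda^2z_k)^{5/4}\big)\le C\lambda^2(N_0+1).$$

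Thus $\sigma_N\le2C\lambda^2$ for infinitely many $N$. For these $N$,

$$\mathbb P\Big(\sum_{I\in\mathcal D}\rho(I)^5\le\lambda^{3/2}\Big)\ge1-C\sqrt\lambda. \tag{3.14}$$

*Step 4: the flows do not converge.* Suppose that they do. The limit and its space derivative are continuous, and the limit is the identity at time $0$. By (3.10), as $N\to\infty$,

$$\sup_{0\le t\le1,\ |x-x_0|\le2}\big(|\Psi_t(x)-x|+|\nabla\Psi_t(x)-\mathrm{Id}|\big)\longrightarrow0\quad\text{in probability}. \tag{3.15}$$

We work on the event where this supremum is at most $1/2$ and the bound in (3.14) holds. Put $u(x)=1\wedge|x-x_0|$ and $u_t=u\circ\Psi_1\circ\Psi_t^{-1}$.

Each $u_t$ is $3$-Lipschitz on $\mathbb R^\nu$. Indeed, if $|y-x_0|\le1$, then $x\mapsto y+x-\Psi_1(x)$ is a contraction of the ball $\{|x-x_0|\le2\}$, so this ball contains $\Psi_1^{-1}(y)$. Hence $u_t$ is locally constant outside the image of the ball under $\Psi_t$. On the ball, $|\nabla\Psi_1|\,|(\nabla\Psi_t)^{-1}|\le3$.

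For $I=[s,t]\in\mathcal D$, let $\epsilon(I)=\sup|u_s-u_t\circ\mathcal E_I|$. Since $u_s=u_t\circ\Psi_I$, (3.12) gives $\epsilon(I)\le C\rho(I)^5$ for $I\in\mathcal D_N$. For any other $I$, with midpoint $r$, we insert $u_r\circ\mathcal E_{I'}$ and $u_t\circ\mathcal E_{I''}\circ\mathcal E_{I'}$ to get

$$\epsilon(I)\le\epsilon(I')+\epsilon(I'')+C\big(\rho(I')^5+\rho(I'')^5\big).$$

Summing over $\mathcal D$,

$$|u(\Psi_1(x_0))-u(\mathcal E_{[0,1]}(x_0))|\le\epsilon([0,1])\le C\lambda^{3/2}.$$

Now fix $\lambda$ small enough. By (3.11) and (3.14), we have $\mathbb P(|\Psi_1(x_0)-x_0|\ge c_0\lambda/8)\ge c_0/2$ for infinitely many $N$. This contradicts (3.15).

*Step 5: a single trajectory.* Let $H<1/4$ and take $\lambda=N^{-3}$ in Step 2. Since $v_N$ grows exponentially, $l\ge cN$ and $\delta/\lambda\to0$. By (3.13), $\mathbb E\sum_{I\in\mathcal D}\rho(I)^4\le CN^{-5}$. So, with probability tending to $1$, this sum is at most $N^{-4}$. Then every $\rho(I)$ is at most $1/N$, and $\sum_I\rho(I)^5\le N^{-5}$.

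On this event, $\epsilon'(I)=\sup|\Psi_I-\mathcal E_I|$ satisfies

$$\epsilon'(I)\le(1+C/N)\,\epsilon'(I')+\epsilon'(I'')+C\big(\rho(I')^5+\rho(I'')^5\big).$$

Iterating over the $N$ generations gives $\epsilon'([0,1])\le CN^{-5}$. By (3.10) and (3.11), for large $N$,

$$\mathbb P\big(|\Phi^{N+l}_{2^{-l}}(x_0)-x_0|\ge c_0N^{-3}/8\big)\ge c_0/2.$$

Since $2^{\alpha l}N^{-3}\to\infty$ for every $\alpha>0$, no Hölder norm is bounded in probability. □

Below $1/4$, the limit law of the area is also the same as for fBm. Note that $\|A^n_1\|_2$ depends only on the covariances of $X$ and $Y$.

**Proposition 3.5.** *Let $H<1/4$, and let $X,Y$ be two of the noises $Z^i$. Assume that $\Delta^0X$ and $\Delta^0Y$ have trivial remote past $\sigma$-fields. Then $A^n_1/\|A^n_1\|_2$ converges in law to a standard Gaussian variable.*

**Proof.** The noises have positive entropy by Remark 2.2(a). By Lemmas 3.3 and 3.4, $\|A^n_1\|_2$ is of order $2^{n(1/2-2H)}$. So replacing $A^n_1$ by $A^n_1-A^{n-l}_1$ causes a relative $L^2$ error of at most $C2^{-l(1/2-2H)}$.

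By scaling, this difference has the law of $2^{-2nH}\sum_{k=1}^Mb(\boldsymbol\xi_k,\boldsymbol\eta_k)$. Here $M=2^{n-l}$, the vectors $\boldsymbol\xi_k$ and $\boldsymbol\eta_k$ are the successive blocks of $2^l$ unit increments of $X$ and $Y$, and $b$ is a bilinear form depending only on $l$.

Let $\mathcal G_k=\sigma(\boldsymbol\xi_m,\ m\le k)$, and replace $\boldsymbol\xi_k$ by $\boldsymbol\xi_k-\mathbb E(\boldsymbol\xi_k\mid\mathcal G_{k-R})$. By (3.2), applied given $X$, the sum changes in $L^2$ by at most $C_l\sqrt M\,\|\mathbb E(\boldsymbol\xi_0\mid\mathcal G_{-R})\|_2$. The last norm tends to $0$ as $R\to\infty$.

The new summands are stationary. They are ergodic, because both increment sequences are mixing. The $k$th summand is measurable for $\mathcal G_k\vee\sigma(Y)$ and centred given $\mathcal G_{k-R}\vee\sigma(Y)$. They are therefore martingale differences up to an $L^2$ coboundary, and they satisfy the central limit theorem with convergence of variances (Gordin [10]). Letting $R\to\infty$ and then $l\to\infty$ completes the proof. □

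***Remark 3.6.*** Our results concern areas and solutions obtained from inscribed polygons. They do not rule out abstract areas, which exist above every Hölder curve [17]. Independence cannot simply be dropped, as the case $X=Y$ shows. Finally, Step 4 uses the derivative of the flow and Step 5 uses a Hölder norm. For general noncommuting fields and $H\le1/4$, we have not excluded that individual trajectories converge in the uniform norm alone.
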